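# A wandering domain for a real entire function whose singular values escape uniformly

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an entire function with bounded singular set that has a wandering domain, although its singular values tend to infinity uniformly under iteration. This answers a question of Mihaljević-Brandt and Rempe-Gillen and strengthens a theorem of Lazebnik. The function is real, its singular set is a convergent sequence of real numbers together with its limit, and the whole real line escapes uniformly. Its order is $1/2$, the least possible.

## 1. Introduction

For a transcendental entire function $f$, let $S(f)$ be the closure of the set of its finite critical and asymptotic values, and let $M(r,f)=\max_{|z|=r}|f(z)|$. The class $\mathcal B$ consists of those $f$ for which $S(f)$ is bounded. We call $f$ *real* if $f(\mathbb R)\subset\mathbb R$. A wandering domain is *oscillating* if its orbits are unbounded but do not tend to infinity.

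Mihaljević-Brandt and Rempe-Gillen asked the following [MR, Question 1.1].

> Let $f\in\mathcal B$ and suppose that $\inf_{s\in S(f)}|f^n(s)|\to\infty$. Can $f$ have a wandering domain?

### Previous results

There are no wandering domains if $S(f)$ is finite [EL, GK]. Ye [Y] recently extended this to $f\in\mathcal B$ for which all accumulation points of $S(f)$ lie in the Fatou set. For every $f\in\mathcal B$, points whose orbits tend to infinity belong to the Julia set [EL, Theorem 1].

In the setting of the question, [MR, Theorem 1.2] excludes wandering domains under an additional geometric hypothesis. The same paper proves the following for real functions.

**Theorem MR** [MR, Theorem 1.3]. *Let $f\in\mathcal B$ be real with $S(f)\subset\mathbb R$. Suppose there are $r,K>0$ such that*
$$\frac{|f'(x)|}{|f(x)|}\le K\,\frac{\log|f(x)|}{|x|}\qquad\text{whenever }x\in\mathbb R,\ |x|>r,\ |f(x)|>r. \tag{1}$$
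*Then $f$ has no wandering domains.*

Condition (1) is called the *sector condition*.

In the other direction, Bishop [B] constructed the first wandering domain in class $\mathcal B$. Fagella, Jarque and Lazebnik [FJL] constructed one on which all iterates are univalent. Martí-Pete and Shishikura [MS] gave examples of finite order, including order $1/2$, which is the minimum in class $\mathcal B$. Their examples have non-escaping critical values.

The result closest to the question is due to Lazebnik [L]: there is $f\in\mathcal B$ with a wandering domain such that every singular value escapes. The escape in that example is not uniform, and to our knowledge the question has remained open.

### New results

Write $\log^{[p]}$ for the $p$-fold iterated logarithm.

**Theorem A.** *There is a real transcendental entire function $f$ with the following properties.*

1. *$S(f)$ is a compact subset of $\mathbb R$ with exactly one accumulation point.*
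2. *$f^n\to+\infty$ uniformly on $\mathbb R$, and hence uniformly on $S(f)$.*
3. *$f$ has an oscillating wandering domain, on which all iterates are univalent.*
4. *$f$ has order $1/2$. Moreover, for each $p\ge1$ we have $\log M(r,f)\le \sqrt r\,\log^{[p]}r$ for all large $r$.*

So the answer to the question is yes. Theorem A also shows that the sector condition cannot be removed from Theorem MR, even for functions of order $1/2$ with uniformly escaping singular values.

By [EL, GK], the number of accumulation points in part 1 is minimal. The next statement, which we deduce from Theorem MR, shows that the factor $\log^{[p]}r$ in part 4 cannot be replaced by a constant.

**Proposition B.** *If $f\in\mathcal B$ is real, $S(f)\subset\mathbb R$, and $\liminf_{r\to\infty}r^{-1/2}\log M(r,f)<\infty$, then $f$ has no wandering domains.*

### Method

Let $\mathbb H$ be the upper half-plane. If $f$ is real and $S(f)\subset\mathbb R$, the inverse branches of $f$ along an orbit in $\mathbb H$ are univalent self-maps of $\mathbb H$. The proofs in [MR] rest on the observation that along a wandering orbit these branches must be nearly isometric in the hyperbolic metric. We construct a function that has such branches. The main new step is the length–area estimate in Section 4.

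The overall itinerary, out along the real axis and then back, is Bishop's. Clusters of critical values near the returning domain appear in [FJL, L]. Choosing the parameters by a fixed point theorem is an idea from [MS, BL, L]. In place of quasiconformal folding we use the classical method of gluing half-planes, which keeps all singular values real.

### Notation

Let $\mathbb D$ be the unit disc, $D(a,r)$ the disc with centre $a$ and radius $r$, and $\Pi=\{\operatorname{Re}\zeta>0\}$. The letter $C$ denotes positive absolute constants. The hyperbolic derivative of a holomorphic map $\phi:\mathbb H\to\mathbb H$ is
$$\phi^\#(z)=\frac{|\phi'(z)|\operatorname{Im}z}{\operatorname{Im}\phi(z)}\le1 .$$
It obeys the chain rule.

## 2. A family of entire functions

Fix the integers
$$A_1=100,\qquad A_{k+1}=2^{A_k},\qquad q_k=2^k,\qquad B_k=4^{q_k^4}A_k .$$
Then $6q_k^4\le A_k$, so $A_{k+1}/(B_k+1)$ exceeds $e^{20}$ and tends to infinity.

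A sequence $\mathbf w=(w_k)_{k\ge1}$, where $w_k=v_k+i\delta_k\in\mathbb H$, is *admissible* if
$$\delta_k\ge e^{-A_k}\quad\text{and}\quad |v_k|+q_k\delta_k<1\qquad\text{for all }k .$$
For example, $w_k=ie^{-A_k}$ is admissible. Throughout the paper, all estimates, including $O(\cdot)$, $o(\cdot)$ and thresholds for "large", are uniform over admissible $\mathbf w$.

Given an admissible $\mathbf w$, put
$$\xi_j=v_k-q_k\delta_k+\frac{\delta_k}{q_k^3}\log_2\frac{j}{A_k}\qquad(A_k\le j\le B_k).$$
For each $k$, these numbers increase from $v_k-q_k\delta_k$ to $v_k+q_k\delta_k$ and lie in $(-1,1)$. For $n\ge1$ define
$$\eta_n=\begin{cases}\xi_{\lfloor n/2\rfloor}&\text{if }2A_k<n\le 2B_k+1\text{ for some }k,\\ (-1)^n&\text{otherwise.}\end{cases}$$
Of two consecutive terms of $(\eta_n)$, the one with odd index is at most the one with even index.

### The surface

For $n\ge0$, let $H_n$ be a copy of the closed upper half-plane if $n$ is even, and of the closed lower half-plane if $n$ is odd. All the gluings below identify points with the same complex coordinate.

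**Step 1.** For each $n\ge1$, glue $H_{n-1}$ to $H_n$ along $(-\infty,\eta_n]$ if $n$ is odd, and along $[\eta_n,\infty)$ if $n$ is even.

The remaining free edge of $H_0$ is $[-1,\infty)$. For $n\ge1$, the free edge of $H_n$ is the segment from $\eta_n$ to $\eta_{n+1}$. It may reduce to a point, but never for two consecutive $n$. The resulting chain is homeomorphic to a closed half-plane, and its boundary is the concatenation of the free edges.

**Step 2.** Fix $k$ and write $A=A_k$, $B=B_k$. Along the boundary, the coordinate decreases from $1$ to $\xi_A$ on the free edge of $H_{2A}$. It then increases from $\xi_A$ to $\xi_B$ on the free edges of $H_{2A+1},\dots,H_{2B-1}$. Zip together these two adjacent boundary arcs over $[\xi_A,\xi_B]$. In other words,
$$H_{2A}\text{ is glued to }H_{2j+1}\text{ along }[\xi_j,\xi_{j+1}]\qquad(A\le j<B). \tag{2}$$

Do this for every $k$. Zipping two adjacent boundary arcs of a closed half-plane gives a closed half-plane again. These operations take place in disjoint neighbourhoods that form a locally finite family. So the resulting space $\Sigma^+$ is homeomorphic to a closed half-plane.

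**Step 3.** Glue $\Sigma^+$ to its mirror image along the boundary. This gives a topological plane $\Sigma$.

The complex coordinate, conjugated on the mirror image, defines a map $F:\Sigma\to\mathbb C$. Every point of $\Sigma$ is either interior to a half-plane or has a neighbourhood made of finitely many half-discs, alternately upper and lower, glued cyclically. So $F$ is locally modelled on a power map, and $\Sigma$ has a unique conformal structure making $F$ holomorphic.

### Uniformization

The function $\cosh$ maps the half-strip $\{\operatorname{Re}\zeta\ge0,\ n\pi\le\operatorname{Im}\zeta\le(n+1)\pi\}$ homeomorphically onto $H_n$. These maps and their mirror images combine to a continuous proper surjection
$$X:\overline\Pi\to\Sigma,\qquad F(X(\zeta))=\cosh\zeta .$$
It maps $\Pi$ conformally onto $\Sigma\setminus F^{-1}([-1,1])$.

Call $\rho>0$ *regular* if it lies in none of the intervals $[2\pi A_k,2\pi(B_k+1)]$. For regular $\rho$ we have $X(i\rho)=X(-i\rho)$. Conversely, if $X(\zeta)=X(\zeta')$ and $\zeta\ne\zeta'$, then both points are imaginary, and either $\zeta'=-\zeta$ or their moduli lie in the same one of these intervals.

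Consequently, for regular $\rho$, the set $\Gamma_\rho=X(\{|\zeta|=\rho\})$ is a Jordan curve whose interior is $X(\{|\zeta|<\rho\})$. Also, $z\mapsto X(\sqrt z)$ is a conformal embedding of each annulus
$$2\pi(B_k+1)<|z|^{1/2}<2\pi A_{k+1}. \tag{3}$$
The image annuli surround the continuum $X([0,1])$, and their moduli tend to infinity. Hence $\Sigma$ is conformally the plane.

Identify $\Sigma$ with $\mathbb C$ so that $X(0)=0$ and $X(1)=1$. The mirror symmetry fixes $0$ and $1$, so it is complex conjugation. It follows that $X([0,\infty))=[0,\infty)$ and $\Sigma^+=\overline{\mathbb H}$. Thus $F=F_{\mathbf w}$ is a real transcendental entire function. It increases from $1$ to $\infty$ on $[0,\infty)$, and
$$F((-\infty,0])\subset[-1,1]. \tag{4}$$

Let $\gamma_n$ be the inverse of $F|_{H_n}$. For even $n$ it restricts to a univalent map $\mathbb H\to\mathbb H$. By reflection, $\gamma_0$ extends univalently to $\mathbb C\setminus(-\infty,-1]$. This extension preserves both half-planes and is real and increasing on $(-1,\infty)$. Define
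$$c_k=\gamma_{2A_k}(w_k)\in\mathbb H,\qquad \theta_k=\arg c_k\in(0,\pi).$$

**Lemma 1.** *$S(F)$ is contained in the closure of $\{\eta_n:n\ge1\}$. Each $\xi_j$ with $A_k<j<B_k$ is a critical value.*

*Proof.* Clearly $F$ is a covering over each open half-plane. Let $D$ be a disc centred on $\mathbb R$ that contains no $\eta_n$. Each copy of a half of $D$ is glued along its whole diameter to exactly one copy of the other half. So $D$ is evenly covered, which proves the first claim.

For $A_k<j<B_k$, the four half-planes $H_{2A_k},H_{2j-1},H_{2j},H_{2j+1}$ meet at a point over $\xi_j$. That point is critical. ∎

**Lemma 2.** *Give the set of admissible sequences the product topology. Then each $c_k$ depends continuously on $\mathbf w$. So does $\gamma_0$, in the topology of locally uniform convergence.*

*Proof.* Let $\mathbf w^{l}\to\mathbf w$, and mark objects belonging to $\mathbf w^l$ with a superscript $l$. Let $\psi_k^l$ be the increasing homeomorphism of $\mathbb R$ that is the identity outside $(-1,1)$, sends $\xi_{A_k},\xi_{B_k}$ to $\xi^l_{A_k},\xi^l_{B_k}$, and is affine on the three remaining intervals. It sends $\xi_j$ to $\xi_j^l$ for $A_k\le j\le B_k$, and $v_k$ to $v_k^l$.

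Apply $x+iy\mapsto\psi^l_k(x)+iy$ on each $H_n$ with $2A_k\le n\le2B_k+1$ and on its mirror image. Apply the identity on all other half-planes. This respects the gluings, so it defines a homeomorphism $\Phi_l:\mathbb C\to\mathbb C$ fixing $0$ and $1$.

Any fixed disc meets only finitely many half-planes. On that disc, $\Phi_l$ is therefore quasiconformal with maximal dilatation tending to $1$. Now $K$-quasiconformal embeddings of a disc into $\mathbb C$ fixing two given points form a normal family, and their limits are $K$-quasiconformal embeddings [LV, Chapter II, §5]. Every subsequential limit of $(\Phi_l)$ is thus an injective entire function fixing $0$ and $1$. Hence $\Phi_l\to\mathrm{id}$ locally uniformly.

The lemma follows, because $\gamma_0^l=\Phi_l\circ\gamma_0$ and $c_k^l=\Phi_l(\gamma_{2A_k}(v_k+i\delta_k^l))$. ∎

## 3. Growth estimates

By (4), $X(\Pi)$ omits $(-\infty,0]$. So
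$$\Lambda(u)=\log X(e^u)$$
maps the strip $|\operatorname{Im}u|<\pi/2$ univalently into the strip $|\operatorname{Im}u|<\pi$. It is real and increasing on $\mathbb R$, and $\Lambda(0)=0$. The Schwarz–Pick lemma, and Bieberbach's coefficient inequality on $D(t,\pi/2)$, give
$$0<\Lambda'(t)\le2,\qquad|\Lambda''(t)|\le3\Lambda'(t)\qquad(t\in\mathbb R). \tag{5}$$

Define $E(\rho)=16^k$ for $A_k\le\rho<A_{k+1}$. This function is nondecreasing, and $E(\rho)=o(\log\rho)$.

**Lemma 3.** *If $\zeta\in\overline\Pi$ and $|\zeta|=e^t\ge A_2$, then*
$$\Lambda'(t)\ge e^{-CE(e^t)}\qquad\text{and}\qquad\big|\log|X(\zeta)|-2t\big|\le CE(e^t).$$

*Proof.* Put $a_k=\log(2\pi A_k)$ and $b_k=\log(2\pi(B_k+1))$. Then $b_k-a_k\le2\cdot16^k$ and $a_{k+1}-b_k>20$.

Lift the embedding of the annulus (3) to logarithmic coordinates. This extends $\Lambda$ to a univalent function on the vertical strip $b_k<\operatorname{Re}u<a_{k+1}$, with
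$$\Lambda(u+\pi i)=\Lambda(u)+2\pi i .$$
Let $d(u)$ be the distance from $u$ to the boundary of this strip. If $d(u)\ge2\pi$, Koebe's growth theorem on $D(u,2\pi)$ gives $2\pi\ge\frac49\pi|\Lambda'(u)|$. Hence
$$|\Lambda'(u)|\le 9/2\qquad\text{if }d(u)\ge2\pi. \tag{6}$$
The function $\Lambda'-2$ is a Laurent series in $e^{2u}$ with zero constant term. Cauchy's estimates and (6) therefore give
$$|\Lambda'(u)-2|\le13\sum_{n\ge1}e^{-2n(d(u)-2\pi)}\le e^{-2(d(u)-8)}\qquad\text{if }d(u)\ge8. \tag{7}$$

Call a real number *good* if it lies in one of the intervals $[b_k+8,a_{k+1}-8]$. By (7), $\Lambda'\ge1$ at good points, and the integral of $2-\Lambda'$ over each such interval is at most $1$. The other points of $[0,a_{k+2}]$ have total measure at most $C16^k$. With (5), this gives
$$0\le2s-\Lambda(s)\le C16^k\qquad(0\le s\le a_{k+2}). \tag{8}$$

Now let $A_k\le e^t<A_{k+1}$ with $k\ge2$. There are good points $t_\pm$ with $t_-<t<t_+\le a_{k+2}$ and $t_+-t_-\le C16^k$. The first claim follows from $\Lambda'(t_-)\ge1$ and $|(\log\Lambda')'|\le3$.

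By (6), we have $\big|\log|z|-\Lambda(t_\pm)\big|\le9\pi/4$ on $\Gamma_{\exp t_\pm}$. Both curves surround $0$, and $X(\zeta)$ lies between them. The second claim now follows from (8). ∎

**Lemma 4.** *As $x\to+\infty$,*
$$\log F(x)=x^{1/2+o(1)},\qquad\tfrac13\log F(x)\le\frac{xF'(x)}{F(x)}\le x^{1/2+o(1)}. \tag{9}$$
*As $k\to\infty$,*
$$|c_k|=A_k^{2+o(1)},\qquad\theta_k\ge A_k^{-o(1)}. \tag{10}$$

*Proof.* Write $x=X(e^t)$. By (5), $t\ge\frac12\log x$, and then Lemma 3 gives $e^t=x^{1/2+o(1)}$. We have
$$F(x)=\cosh e^t,\qquad \frac{xF'(x)}{F(x)}=\frac{e^t\tanh e^t}{\Lambda'(t)},\qquad e^{-o(t)}\le\Lambda'(t)\le2 .$$
This proves (9).

Next, $c_k=X(\zeta)$ with $2\pi A_k<\operatorname{Im}\zeta<2\pi A_k+\pi$. Since $\sinh(\operatorname{Re}\zeta)\le|\cosh\zeta|=|w_k|<1$, we have $0<\operatorname{Re}\zeta<1$. Lemma 3 now gives the estimate for $|c_k|$.

Choose $t$ with $\Lambda(t)=\log|c_k|$, so that $t=(1+o(1))\log A_k$. For large $k$ we have $\operatorname{Re}e^u>1$ on $D(t,1)$. Hence $\log c_k=\Lambda(t)+i\theta_k$ does not belong to $\Lambda(D(t,1))$. Koebe's one-quarter theorem gives $\theta_k\ge\Lambda'(t)/4\ge e^{-o(t)}$. ∎

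## 4. Nearly isometric inverse branches

The next proposition says that, seen from $c_k$, the single piece $H_{2A_k}$ fills almost all of $\mathbb H$.

**Proposition 5.** *For every $k$,*
$$\gamma_{2A_k}^\#(w_k)\ge1-\frac{C}{q_k}\qquad\text{and}\qquad\theta_k\le Cq_k^{-1/4}.$$

*Proof.* We drop the index $k$. Let $\mu(z)=(z-c)/(z-\bar c)$, which maps $\mathbb H$ onto $\mathbb D$. Let $W=\mu([0,\infty))$, an arc of $\partial\mathbb D$. For real $x$ put
$$d(x)=\operatorname{dist}\big(\mu(\gamma_{2A}(x)),W\big)\le2,$$
where the distance is Euclidean. Let $\varepsilon$ be the mean of $d$ with respect to harmonic measure at $w=v+i\delta$:
$$\varepsilon=\int_{\mathbb R}d(x)\,\frac{\delta\,dx}{\pi((x-v)^2+\delta^2)} .$$
We first show that $\varepsilon\le C/q$.

**Step 1: paths to the positive axis.** Fix $j$ with $A\le j<B$, and put $\ell_j=\xi_{j+1}-\xi_j$. Then
$$\frac{\delta}{q^3j}\le\ell_j\le\frac{2\delta}{q^3j}. \tag{11}$$
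For $0<s<1$ we join $\gamma_{2A}(\xi_j+s\ell_j)$ to the positive real axis by a path in two parts.

By (2), the starting point also belongs to $H_{2j+1}$. The first part is the image under $\gamma_{2j+1}$ of the ray
$$y(r,s)=\xi_j+i\ell_j+r\ell_j(s-i),\qquad r\ge1,$$
followed until $|y|$ first equals $e^{j+s}$. Since $|\operatorname{Im}y|=(r-1)\ell_j$, this happens at some $r\le R_j:=1+e^{j+1}/\ell_j$. From (11), $\delta\ge e^{-A}$ and $q\le A\le j$, we get $1/\ell_j\le j^4e^j$. Hence $\log R_j\le Cj$.

Let $L_1(s)$ be the length of the image of this part under $\mu$, and put $\phi=\mu\circ\gamma_{2j+1}$. The map $(r,s)\mapsto y(r,s)$ is injective, has Jacobian $r\ell_j^2$, and satisfies $|\partial_ry|\le\sqrt2\,\ell_j$. By Cauchy–Schwarz,
$$\int_0^1L_1(s)^2\,ds\le2\log R_j\int_0^1\!\!\int_1^{R_j}|\phi'(y)|^2\,r\ell_j^2\,dr\,ds\le Cj\operatorname{area}\mu(H_{2j+1}).$$

For the second part, define
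$$Y(s+i\vartheta)=\gamma_{\lfloor\vartheta/\pi\rfloor}\big(e^{j+s+i\vartheta}\big),\qquad0<s<1,\quad0\le\vartheta<2\pi(j+1).$$
By the gluing of consecutive half-planes, $Y$ maps the open rectangle univalently into
$$Z_j=\{z\in\mathbb H:e^j<|F(z)|<e^{j+1}\}.$$
The first part of the path ends at a point $Y(s+i\vartheta)$. From there we decrease $\vartheta$ to $0$, and arrive at the positive real point $\gamma_0(e^{j+s})$. Let $L_2(s)$ be the length of the image of this part under $\mu$. By Cauchy–Schwarz,
$$\int_0^1L_2(s)^2\,ds\le2\pi(j+1)\operatorname{area}\mu(Z_j).$$

Put $\sigma_j=\operatorname{area}\mu(H_{2j+1})+\operatorname{area}\mu(Z_j)$. Since $d(\xi_j+s\ell_j)\le L_1(s)+L_2(s)$, we obtain
$$\int_0^1d(\xi_j+s\ell_j)\,ds\le C\sqrt{j\sigma_j}. \tag{12}$$

**Step 2: summation.** The sets $H_{2j+1}$ have disjoint interiors, and the sets $Z_j$ are pairwise disjoint. So $\sum_j\sigma_j\le2\pi$.

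The complement of $[\xi_A,\xi_B]=[v-q\delta,v+q\delta]$ has harmonic measure at most $2/(\pi q)$. The density of harmonic measure is at most $1/(\pi\delta)$. By (11) and (12),
$$\varepsilon\le\frac4{\pi q}+C\sum_{j=A}^{B-1}\frac{\ell_j}{\delta}\sqrt{j\sigma_j}
\le\frac4{\pi q}+\frac C{q^3}\Big(\sum_{j=A}^{B-1}\frac1j\Big)^{1/2}\Big(\sum_{j=A}^{B-1}\sigma_j\Big)^{1/2}.$$
Since $\log(B/A)=q^4\log4$, this gives $\varepsilon\le C/q$.

**Step 3: the derivative.** Choose a Möbius map $\nu:\mathbb D\to\mathbb H$ with $\nu(0)=w$ such that
$$\varphi(z):=\mu\circ\gamma_{2A}\circ\nu(z)=\sum_{n\ge1}\lambda_nz^n$$
has $\lambda_1>0$. Then $\varphi$ is a univalent self-map of $\mathbb D$, and $\lambda_1=\gamma_{2A}^\#(w)\le1$.

Write $\langle\cdot\rangle$ for the mean over $\partial\mathbb D$. By conformal invariance of harmonic measure, $\langle\operatorname{dist}(\varphi,W)\rangle=\varepsilon$. Since $1-|\varphi|^2\le2\operatorname{dist}(\varphi,W)$, Parseval's identity gives $\sum|\lambda_n|^2\ge1-2\varepsilon$. Since $\varphi(\mathbb D)$ has area at most $\pi$, we also have $\sum n|\lambda_n|^2\le1$. Therefore
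$$\lambda_1\ge\lambda_1^2\ge\sum_{n\ge1}(2-n)|\lambda_n|^2\ge1-4\varepsilon .$$
This is the first claim.

**Step 4: the angle.** We have $\langle|\varphi(z)-z|^2\rangle\le2-2\lambda_1\le8\varepsilon$. Hence
$$\langle\operatorname{dist}(z,W)\rangle\le\varepsilon+\sqrt{8\varepsilon}\le Cq^{-1/2}.$$
The arc $\partial\mathbb D\setminus W$ has length $2\theta$. On its middle half, $\operatorname{dist}(z,W)\ge\theta/\pi$. So the left side is at least $\theta^2/(2\pi^2)$, which proves the second claim. ∎

## 5. Proof of Theorem A

### 5.1. Uniform escape of the real line

Let $m$ be a large integer. Let $T(z)=\alpha+\beta z$ be the increasing affine map taking $[-1,1]$ onto $[A_m-2,A_m^4+2]$. Then $1\le\beta\le\alpha\le2\beta$. Define
$$f=f_{\mathbf w}=T\circ F_{\mathbf w}.$$

For $x\ge A_m-2$ we have $F(x)\le f(x)\le x^5F(x)$, and $f'/f$ lies between $\frac12F'/F$ and $F'/F$. By (9), we can fix $m$, independently of $\mathbf w$, so that
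$$x^{1/3}\le\log f(x)\le x^{2/3},\qquad\tfrac1{10}\log f(x)\le\frac{xf'(x)}{f(x)}\le x,\qquad f(x)\ge2x \tag{13}$$
for all $x\ge A_m-2$. From now on, implied constants may depend on $m$.

By (4), $f(\mathbb R)\subset[A_m-2,\infty)$. Hence $f^n\ge2^{n-1}(A_m-2)$ on $\mathbb R$ for $n\ge1$. So part 2 of Theorem A holds for every admissible $\mathbf w$.

### 5.2. Growth

Let $z=X(\zeta)$ with $|z|$ large. Then $|\zeta|$ is large, and Lemma 3 gives first $|\zeta|\le|z|$ and then
$$\log|F(z)|\le|\zeta|\le|z|^{1/2}e^{CE(|z|)}.$$
Fix $p$, and let $A_k\le r<A_{k+1}$ with $k$ large. Since $\log A_j\ge A_{j-2}$, we have $\log^{[p]}r\ge A_{k-2p}$. On the other hand,
$$e^{CE(r)}=\exp(C16^k)=o(A_{k-2p}).$$
This proves the bound in part 4. Together with (9), it shows that the order is exactly $1/2$.

### 5.3. Pulling back along the real axis

The map $g=\gamma_0\circ T^{-1}$ is a univalent inverse branch of $f$ on $\mathbb C\setminus(-\infty,A_m-2]$. It preserves both half-planes and inverts $f|_{[0,\infty)}$. Put
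$$J_k=[A_k,A_k^4],\qquad\Omega_k=\mathbb C\setminus(-\infty,A_k].$$
For $k\ge m$, (13) gives
$$f(A_k)\le\exp(A_k^{2/3})\le A_{k+1},\qquad f(A_k^4)\ge\exp(A_k^{4/3})\ge A_{k+1}^4 .$$
Thus $g(J_{k+1})\subset J_k$ and $g(\Omega_{k+1})\subset\Omega_k$. So the iterate $h_k=g^{k-m}$ is univalent on $\Omega_k$, and the intervals $h_k(J_k)\subset J_m$ are nested.

For $x\in J_k$ put $x_j=g^{k-j}(x)\in J_j$. By the chain rule,
$$xh_k'(x)=x_m\prod_{j=m}^{k-1}\frac{f(x_j)}{x_jf'(x_j)} .$$
By (13), the $j$-th factor lies between $A_j^{-4}$ and $10/\log A_{j+1}\le1$. Also $\prod_{j\le k-2}A_j\le A_{k-1}$. So for $k\ge m+2$,
$$A_{k-1}^{-8}\le xh_k'(x)\le\frac{100A_m^4}{\log A_k\,\log A_{k-1}}\qquad(x\in J_k). \tag{14}$$
Integrating against $dx/x$ shows that $h_k(J_k)$ has length $O(1/\log A_{k-1})$. Hence these intervals shrink to a point $s_*=s_*(\mathbf w)$.

Now write $c_k=x+iy$. By (10) and Proposition 5, we have $y/x=\tan\theta_k\to0$, and $2A_k\le x\le A_k^4$ for large $k$. Koebe's distortion theorem on $D(x,x/2)\subset\Omega_k$ gives
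$$h_k(c_k)=h_k(x)+iy\,h_k'(x)(1+O(\theta_k)),\qquad h_k'(c_k)=h_k'(x)(1+O(\theta_k)).$$
Here $h_k(x)$ is real and $h_k'(x)>0$. Using (10), (14) and $\log A_k=A_{k-1}\log2$, we conclude that for large $k$,
$$h_k^\#(c_k)=1+O(\theta_k), \tag{15}$$
$$\operatorname{dist}\big(h_k(c_k),h_k(J_k)\big)=O(1/A_{k-1}), \tag{16}$$
$$\operatorname{Im}h_k(c_k)\ge\tfrac12\theta_kA_{k-1}^{-8}\ge e^{-o(A_{k-1})}. \tag{17}$$

### 5.4. Choosing the parameters

Consider the rectangles
$$Q_k=\{v+i\delta:\ |v|\le1-1/\beta,\ \ e^{-A_k}\le\delta\le4^{-k}\}.$$
We have $T^{-1}(J_m)=[-1+2/\beta,\,1-2/\beta]$. So by (16) and (17), there is $k_0\ge m+2$, independent of $\mathbf w$, such that
$$T^{-1}\big(h_{k+1}(c_{k+1})\big)\in Q_k\qquad\text{for all }k\ge k_0\text{ and all admissible }\mathbf w .$$
Increase $k_0$ so that $2^{-k_0}<1/\beta$, and fix $w_k=ie^{-A_k}$ for $k<k_0$. Then every choice of $(w_k)_{k\ge k_0}$ in $Q=\prod_{k\ge k_0}Q_k$ gives an admissible sequence. Hence
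$$(w_k)_{k\ge k_0}\longmapsto\Big(T^{-1}\big(h_{k+1}(c_{k+1})\big)\Big)_{k\ge k_0}$$
maps $Q$ into itself. It is continuous in the product topology by Lemma 2.

By the Schauder–Tychonoff theorem, a continuous self-map of a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point. Let $\mathbf w$ be given by such a fixed point, and from now on let $f=f_{\mathbf w}$. With $p_k=T(w_k)\in\mathbb H$, we have
$$f(c_k)=p_k,\qquad h_k(c_k)=p_{k-1}\qquad(k>k_0). \tag{18}$$

By (16), $p_k\to s_*$. For $k\ge k_0$ and $A_k\le j\le B_k$ we have $|\xi_j-w_k|\le2q_k\delta_k\le2^{1-k}$. So $T(\xi_j)\to s_*$ as $j\to\infty$. By Lemma 1, $S(f)=T(S(F))$ is an infinite compact subset of $\mathbb R$ whose only accumulation point is $s_*$. This proves part 1.

### 5.5. The wandering domain

For $k>k_0$, the map
$$G_k=h_k\circ\gamma_{2A_k}\circ T^{-1}$$
is a composition of $k-m+1$ inverse branches of $f$, each a univalent self-map of $\mathbb H$. By (18), $G_k(p_k)=p_{k-1}$. By Proposition 5 and (15),
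$$G_k^\#(p_k)=h_k^\#(c_k)\,\gamma_{2A_k}^\#(w_k)=1-O(2^{-k/4}).$$
Each of these numbers lies in $(0,1]$, so
$$\kappa:=\prod_{k>k_0}G_k^\#(p_k)>0 .$$

Put $z_0=p_{k_0}$. The univalent map $G_{k_0+1}\circ\dots\circ G_k:\mathbb H\to\mathbb H$ sends $p_k$ to $z_0$, and its hyperbolic derivative at $p_k$ is at least $\kappa$. Transfer it to the unit disc and apply Koebe's one-quarter theorem. This shows that its image contains the disc
$$\Delta=\Big\{z:\ \Big|\frac{z-z_0}{z-\bar z_0}\Big|<\frac\kappa4\Big\},$$
which does not depend on $k$. Since $k$ is arbitrary, $f^n(\Delta)\subset\mathbb H$ for every $n\ge0$. By Montel's theorem, $\Delta$ lies in a Fatou component $U$.

Let $U_n$ be the Fatou component containing $f^n(U)$. Since $f\in\mathcal B$ and all real points escape, $\mathbb R$ lies in the Julia set [EL, Theorem 1]. Hence $U_n\subset\mathbb H$ for all $n$.

Each $U_n$ is therefore a connected subset of $\mathbb H\cap f^{-1}(\mathbb H)$. The components of this set are the interiors of the pieces $H_{2l}$, so each $U_n$ lies in one of them. In particular $f$ is injective on every $U_n$, and all iterates are univalent on $U$.

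By (18), the orbit of $z_0$ passes through $c_k$ and $p_k$ for every $k>k_0$. The points $c_k$ lie in the interiors of distinct pieces $H_{2A_k}$. So infinitely many of the $U_n$ are distinct, and $U$ is a wandering domain. It is oscillating because $c_k\to\infty$ and $p_k\to s_*$. This proves part 3 and completes the proof of Theorem A. ∎

## 6. Proof of Proposition B

We verify the sector condition (1). Choose $R>\max(1,|f(0)|)$ with $S(f)\subset D(0,R)$. On each component $\Omega$ of $\{|f|>R\}$, the map $f$ is a universal covering of $\{|z|>R\}$ [EL, §2]. So any branch $\tau$ of $\log(\pm f/R)$ maps $\Omega$ conformally onto $\Pi$.

Suppose $\Omega$ meets $\mathbb R$. Then $\Omega$ is symmetric, and we may choose the sign and the branch so that $\tau(\bar z)=\overline{\tau(z)}$. Thus $\Omega\cap\mathbb R=\tau^{-1}((0,\infty))$ is an interval that omits $0$ and on which $f$ is unbounded. It is therefore a half-line, and there are at most two such components. It suffices to check (1) for large $|x|$ in each of them. Replacing $f(z)$ by $f(-z)$ for this purpose if necessary, we assume $\Omega\cap\mathbb R\subset(0,\infty)$.

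Then $\Omega$ omits $(-\infty,0]$. So $\Lambda(u)=\log\tau^{-1}(e^u)$ satisfies (5), for the same reasons as in Section 3. With $x=e^{\Lambda(t)}$ we have
$$2t-\Lambda(t)=2\log\frac{\tau(x)}{\sqrt x}\le2\log\frac{\log M(x,f)}{\sqrt x}.$$
The left side is nondecreasing in $t$, so the hypothesis implies that it is bounded above. Hence $2-\Lambda'$ is nonnegative and integrable on $[0,\infty)$. It is also Lipschitz by (5), so it tends to $0$. For large $x$ we obtain
$$\frac{x|f'(x)|}{|f(x)|}=x\tau'(x)=\frac{\tau(x)}{\Lambda'(t)}\le\log|f(x)| .$$
Thus (1) holds, and Theorem MR shows that $f$ has no wandering domains. ∎
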